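\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}[lem]{Remark}
\newtheorem{defn}{Definition}
\newtheorem{hyp}{Assumption}
\renewcommand{\thehyp}{\Alph{hyp}}
\numberwithin{equation}{section}
\newcommand{\Kb}{\overline{K}}
\newcommand{\tg}{t_{\mathrm g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}

\title{Uniqueness After Gelation for Non-Bilinear Flory Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Flory's coagulation equation, on a general space of clusters, for merge rates comparable to $x^\alpha y+xy^\alpha$ with $0<\alpha\le1$. Proofs of uniqueness after gelation have so far needed the rate to be exactly multiplicative or bilinear for large clusters. We replace this identity by an inequality, satisfied for example by $x^\alpha y+xy^\alpha$, $(xy)^\alpha(x+y)^{1-\alpha}$ and $\max(x,y)\min(x,y)^\alpha$, and prove that the equation has a unique global solution. We deduce a law of large numbers, uniform in time, for the Marcus--Lushnikov process and its giant cluster, and show that after gelation all other clusters have mass $O((\log N)^{1/\alpha})$. The proof bounds the rate at which two solutions separate by the rate at which their gels grow.
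\end{abstract}

\section{Introduction and Main Results}

A system of clusters which merge in pairs, at a rate growing quickly enough with their masses, produces a macroscopic cluster in finite time. In the mean-field description, this \emph{gel} appears as a loss of mass. When the merge rate is linear in the mass of the larger cluster, the gel goes on absorbing finite clusters, and the appropriate kinetic equation is that of Flory. The basic question is whether this equation determines what happens after gelation. If it does not, the size of the giant cluster in the particle system need not have a deterministic limit.

For the multiplicative kernel the answer is yes. Heydecker and Patterson \cite{HP} gave a detailed analysis of the larger class of \emph{bilinear} kernels, which covers global well-posedness, the agreement of several notions of gelation, and a law of large numbers for the largest cluster. Bilinearity implies that a finite cluster interacts with the others exactly as it would if it were part of the gel. The equations for clusters of bounded mass therefore close, and the particle system is a random graph. Both facts fail already for $x^\alpha y+xy^\alpha$ with $\alpha<1$. The small clusters then depend on the whole tail of the distribution, and the natural stability estimate has a rate which is not integrable on either side of the gelation time.

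We will prove uniqueness in spite of this divergence. The gel grows in proportion to its own mass $g_t$, and we show that the same moment controls both this growth and the separation of two solutions. A suitable discrepancy $\Delta$ between two solutions therefore grows no faster than $(g_t\wt g_t)^{\kappa/2}$, where $\kappa$ measures the failure of bilinearity. On the other hand, a short time $\tau$ after gelation, $\Delta$ is at most of order $(\tau g)^{1/\alpha}$. When $\kappa\le1/\alpha$, these two estimates force $\Delta$ to vanish. No explicit solution and no knowledge of the critical exponents is needed.

\subsection{Definitions}

Let $S$ be a metric space and $m:S\to[1,\infty)$ a continuous \emph{mass} function, whose sublevel sets $S_R=\{m\le R\}$ are compact. Let $K(x,y,dz)$ be a finite kernel, symmetric in $x,y$, such that $Kf(x,y)=\int f(z)K(x,y,dz)$ is continuous for all bounded continuous $f$. We write $\Kb(x,y)=K(x,y,S)$, and call $h:S\to\mathbb R$ \emph{additive} if $h(z)=h(x)+h(y)$ for $K(x,y,\cdot)$-almost all $z$, for all $x,y$.

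\begin{defn}\label{def:system}
We call $(S,m,K,\Lambda)$ a \emph{strongly gelling system of index} $\alpha\in(0,1]$ if $\Lambda:S\times S\to(0,\infty)$ is continuous and the following hold.
\begin{enumerate}[label=\roman*).]
\item The functions $m$ and $\Lambda(x,\cdot)$, $x\in S$, are additive.
\item There are constants $0<k_-\le k_+<\infty$ such that, for all $x,y$,
\[
k_-\le\frac{\Kb(x,y)}{m(x)^\alpha m(y)+m(x)m(y)^\alpha}\le k_+;\qquad k_-\le\frac{\Lambda(x,y)}{m(x)^\alpha m(y)}\le k_+ .
\]
\item For every $R$, we have $\sup_{x\in S_R}|\Kb(x,y)-\Lambda(x,y)|/m(y)\to0$ as $m(y)\to\infty$.
\end{enumerate}
We set $\ell(x)=\inf_y\Lambda(x,y)/m(y)$, and define the \emph{defect} of the system by
\begin{equation}\label{eq:kappa}
\kappa=\limsup_{m(y)\to\infty}\ \sup_{x\in S}\frac{|\Kb(x,y)-\Lambda(x,y)|}{m(x)\ell(y)} .
\end{equation}
\end{defn}

We think of $\Lambda(x,y)$ as the rate at which the material of $y$ would absorb $x$ if it belonged to the gel. In the classical case $S=\mathbb N$ or $S=[1,\infty)$, with $m(x)=x$, we have $\Lambda(x,y)=\ell(x)y$, where $\ell(x)=\lim_{y\to\infty}\Kb(x,y)/y$. If $\alpha<1$, condition iii) follows from $\kappa<\infty$.

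\paragraph{Stochastic particle systems.} In the \emph{stochastic coagulant}, or Marcus--Lushnikov process, each unordered pair of clusters $x,y$ is replaced by a cluster in $dz$ at rate $K(x,y,dz)/N$. We list the clusters present at time $t$ as $x^N_1(t),x^N_2(t),\dots$ in decreasing order of mass, and set $\mu^N_t=N^{-1}\sum_i\delta_{x_i^N(t)}$.

\paragraph{The limiting equation.} For a family of measures $(\mu_t)_{t\ge0}$ on $S$, define the initial mass, the mass of the gel and the rate of absorption into the gel by
\[
M=\ip{m}{\mu_0},\qquad g_t=\ip{m}{\mu_0-\mu_t},\qquad \gamma_t(x)=\ip{\Lambda(x,\cdot)}{\mu_0-\mu_t}.
\]
A \emph{solution} of Flory's equation is a measurable family, with $\ip{m}{\mu_t}$ locally bounded and $\gamma_t\ge0$, such that for all bounded measurable $f$ of compact support,
\begin{equation}\tag{Fl}\label{eq:Fl}
\ip{f}{\mu_t}=\ip{f}{\mu_0}+\int_0^t\left[\frac12\int_{S^3}\{f(z)-f(x)-f(y)\}K(x,y,dz)\mu_s(dx)\mu_s(dy)-\ip{f\gamma_s}{\mu_s}\right]ds .
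\end{equation}
In the classical case, the requirement $\gamma_t\ge0$ says only that the mass never exceeds its initial value. We write
\[
\tg=\inf\{t\ge0:g_t>0\},\qquad \cE(t)=\ip{m^{1+\alpha}}{\mu_t}.
\]

\subsection{Statement of Results}

\begin{hyp}\label{hyp:A}
The system is strongly gelling of index $\alpha$, and:
\begin{enumerate}[label=(A\arabic*.)]
\item its defect satisfies $\kappa\le1/\alpha$;
\item $\mu_0\ne0$, and $\ip{m^p}{\mu_0}<\infty$ for some $p>1+\alpha$.
\end{enumerate}
\end{hyp}

Our main result is the first assertion of the following theorem.

\begin{thm}\label{thm:1}
Under Assumption \ref{hyp:A}, equation \eqref{eq:Fl} has exactly one solution $(\mu_t)_{t\ge0}$ starting at $\mu_0$. It has the following properties.

\medskip\noindent\textbf{1. Phase transition.} We have $0<\tg<\infty$. There are constants $c_1,C_1>0$, depending only on $\alpha$ and $k_\pm$, such that
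\begin{equation}\label{eq:blowup}
\frac{1}{C_1(\tg-t)}\le\cE(t)\le\frac1{c_1(\tg-t)},\qquad 0\le t<\tg .
\end{equation}
Moreover $\cE(\tg)=\infty$, and $\cE(t)\to\infty$ as $t\downarrow\tg$.

\medskip\noindent\textbf{2. Onset of the gel.} The function $g$ is continuous and nondecreasing, with $g_{\tg}=0$ and $g_t\to M$ as $t\to\infty$. There are $c,B>0$ such that $g_{\tg+\tau}\ge c\tau^B$ for small $\tau>0$.

\medskip\noindent\textbf{3. Supercritical tails.} For every $s>\tg$ there is $\sigma>0$ such that $\sup_{t\ge s}\ip{m\,e^{\sigma(t-s)m^\alpha}}{\mu_t}<\infty$.

\medskip\noindent\textbf{4. Gel dynamics.} On $(\tg,\infty)$, $g$ is continuously differentiable and $g_t'=\ip{m\gamma_t}{\mu_t}$.
\end{thm}

For the particle system, we ask only for convergence of the initial data and of their mass.

\begin{hyp}\label{hyp:B}
In probability, $\mu^N_0\to\mu_0$ vaguely and $\ip{m}{\mu^N_0}\to M$.
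\end{hyp}

\begin{thm}\label{thm:2}
Suppose that Assumptions \ref{hyp:A} and \ref{hyp:B} hold, and let $\nu^N_t=\mu^N_t-N^{-1}\delta_{x^N_1(t)}$. For every continuous $f$ with $f/m$ bounded,
\begin{equation}\label{eq:LLN}
\sup_{t\ge0}\left|\ip{f}{\nu^N_t}-\ip{f}{\mu_t}\right|\to0\quad\text{in probability.}
\end{equation}
If $f$ is also additive, then $N^{-1}f(x_1^N(t))\to\ip{f}{\mu_0-\mu_t}$ in the same sense. In particular,
\[
\sup_{t\ge0}\left|N^{-1}m(x^N_1(t))-g_t\right|\to0\quad\text{in probability.}
\]
Finally, for every $s>\tg$, the random variables $(\log N)^{-1/\alpha}\sup_{t\ge s}m(x_2^N(t))$, $N\ge2$, are tight.
\end{thm}

\paragraph{Examples.} The following systems satisfy Definition \ref{def:system} and (A1.); the verifications are in Appendix \ref{app}.
\begin{enumerate}[label=(E\arabic*.)]
\item For every $\alpha\in(0,1]$, the homogeneous kernels
\[
x^\alpha y+xy^\alpha,\qquad (xy)^\alpha(x+y)^{1-\alpha},\qquad \max(x,y)\min(x,y)^\alpha .
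\]
For $\alpha<1$, the same is true of \emph{every} continuous symmetric kernel lying between $x^\alpha y$ and $x^\alpha y+xy^\alpha$.
\item For $\frac12\le\alpha\le1$, the kernel $2(xy)^{1+\alpha}/\{(x+y)^{1+\alpha}-x^{1+\alpha}-y^{1+\alpha}\}$ of Aldous \cite{A98}.
\item On a general space, $\Kb(x,y)=u(x)m(y)+m(x)u(y)$, where $u$ is any continuous function comparable to $m^\alpha$ with $\alpha<1$. For instance, $u$ may be a surface area which depends on the shape of the cluster.
\item Asymptotically bilinear rates $\Kb(x,y)=k(x,y)\,\pi(x)\cdot A\pi(y)$. Here $\pi$ is a vector of continuous additive functions, $\pi(x)\cdot A\pi(y)$ is comparable to $m(x)m(y)$, and $k$ is continuous, is bounded above and away from $0$, and converges uniformly in $x$ as $m(y)\to\infty$.
\end{enumerate}

\begin{rmk}
We do not know whether (A1.) can be removed, and we do not cover the kernel (E2.) for $\alpha<\frac12$. The method needs a gel which absorbs finite clusters, so it says nothing about kernels such as $x^\alpha y^\beta+x^\beta y^\alpha$ with $\alpha,\beta<1$. Unlike \cite{HP}, we do not allow the total rate to vanish or clusters to evolve between collisions, and we have no closed formula for $\tg$.
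\end{rmk}

\subsection{Plan of the Paper}
\begin{enumerate}
\item Section \ref{sec:est} derives two estimates valid for all solutions: a pair of Riccati inequalities for a truncation of $\cE$, and a lower bound on the growth of the gel.
\item Section \ref{sec:crit} applies these near $\tg$, and proves items 1 and 2 of Theorem \ref{thm:1} for an arbitrary solution.
\item Section \ref{sec:uniq} proves uniqueness. It is the only place where (A1.) is used directly.
\item Section \ref{sec:hydro} obtains existence and the hydrodynamic limit, and Section \ref{sec:giant} identifies the largest cluster with the gel.
\item Section \ref{sec:super} bounds the remaining clusters after gelation, and completes the proofs of both theorems.
\end{enumerate}

\subsection{Literature Review}

We refer to \cite{A99} for a survey of mean-field coagulation, and to \cite{J98,EMP} for the occurrence of gelation. General uniqueness theorems, such as those of \cite{N99,FL06}, assume a moment bound which fails at gelation. Norris \cite{N99} also showed that uniqueness can fail for suitably chosen kernels.

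Beyond the gelation time, Norris \cite{N00} introduced the cluster coagulation model used here, and proved uniqueness for Flory's equation when the rate is multiplicative outside a bounded set. Normand and Zambotti \cite{NZ} treated the multiplicative kernel and a model with arms by generating functions, and Heydecker and Patterson \cite{HP} treated bilinear kernels. Andreis, Iyer and Magnanini \cite{AIM} formulated Flory's equation for a general conserved quantity, which is our $\Lambda$. They proved uniqueness when $\Kb=\Lambda$ outside a compact set. The results of \cite{N00,HP,AIM} on uniqueness after gelation thus all concern the situation in which the numerator of \eqref{eq:kappa} vanishes for large $y$. We know of no earlier uniqueness theorem past gelation for any of the kernels (E1.), (E2.) with $\alpha<1$.

The closest work on these kernels is that of Fournier and Lauren\c{c}ot \cite{FL09}, and Definition \ref{def:system} is a cluster version of their hypothesis $(A_\alpha)$, with masses bounded away from $0$. Fournier and Giet \cite{FG} had shown that limit points of the particle system solve Flory's equation. It is proved in \cite{FL09} that, along a convergent subsequence and after the possibly random gelation time of the limit, the lost mass is carried by a single cluster. Continuity of the mass at $\tg$ is recorded there as open; we need it, and prove it in Lemma \ref{lem:cont}.

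Several of our tools come from these papers. The equation for the gel mass in Lemma \ref{lem:gel} and the functional in Lemma \ref{lem:merge} are from \cite{FL09}. The argument of Section \ref{sec:hydro} follows \cite{N00,FG,AIM}. For $\alpha=1$, the bounds \eqref{eq:blowup} are essentially in \cite{N00}, and the role of the moment of order $1+\alpha$ goes back to \cite{A98}. The integral form \eqref{eq:duhamel} is standard, see \cite{N99}, and the last step of Section \ref{sec:uniq} is in the spirit of Nagumo's criterion for ordinary differential equations \cite{Na}. What we believe to be new is the control of the discrepancy by the gel mass, together with the matching estimate at the critical point.

\section{First Estimates on the Limiting Equation}\label{sec:est}

In this section and the next, $(\mu_t)$ is any solution of \eqref{eq:Fl} for a strongly gelling system, with initial data satisfying (A2.). Inside integrals, we write $a=m(x)$ and $b=m(y)$. Definition \ref{def:system} gives $k_-m^\alpha\le\ell\le k_+m^\alpha$ and
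\begin{equation}\label{eq:K}
k_-\max(a,b)\min(a,b)^\alpha\le\Kb(x,y)\le2k_+\max(a,b)\min(a,b)^\alpha .
\end{equation}
Unnumbered constants $c,C$ may change from line to line, and may depend on the system and on $\mu_0$.

\begin{lem}\label{lem:sandwich}
We have $g_t\ge0$ and $\ell(x)g_t\le\gamma_t(x)\le k_+m(x)^\alpha g_t$.
\end{lem}
\begin{proof}
Let $h$ be measurable and additive, with $0\le h\le Cm$. For $f=h1_{S_R}$, both terms in the integrand of \eqref{eq:Fl} are nonpositive. Letting $R\to\infty$ gives $\ip{h}{\mu_0-\mu_t}\ge0$. We apply this to $m$, to $\Lambda(x,\cdot)-\ell(x)m$ and to $k_+m(x)^\alpha m-\Lambda(x,\cdot)$.
\end{proof}

It is convenient to regard the gel as mass located at infinity. Call $f\in C^1[1,\infty)$ \emph{admissible} if it has a finite limit $f(\infty)$ and
\[
\|f\|=|f(\infty)|+\sup_{a\ge1}a^\alpha\big(|f(a)-f(\infty)|+a|f'(a)|\big)<\infty .
\]
For such $f$, set $\rho_t(f)=\ip{mf(m)}{\mu_t}+f(\infty)g_t$.

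\begin{lem}\label{lem:rho}
If $f$ is admissible, then $t\mapsto\rho_t(f)$ is Lipschitz with constant at most $C\|f\|$, and for almost all $t$,
\begin{equation}\label{eq:rho}
\frac{d}{dt}\rho_t(f)=\iint a\Kb(x,y)\{f(a+b)-f(a)\}\mu_t(dx)\mu_t(dy)+\int a\gamma_t(x)\{f(\infty)-f(a)\}\mu_t(dx).
\end{equation}
\end{lem}
\begin{proof}
Since $\rho_t(1)=M$, we may assume that $f(\infty)=0$. If $f$ has compact support, \eqref{eq:rho} is \eqref{eq:Fl} for the test function $mf(m)$, after using the symmetry in $x,y$. In general, $|f(a+b)-f(a)|\le2\|f\|a^{-\alpha}\min(1,b/a)$. By \eqref{eq:K} and Lemma \ref{lem:sandwich}, the two integrands are therefore bounded by $C\|f\|ab$ and $C\|f\|a$. We multiply $f$ by a smooth cutoff $\chi(a/n)$, which keeps $\|f\|$ bounded, and apply dominated convergence to the integrated identity.
\end{proof}

By the product rule, we may also let $f=f_t$ be continuously differentiable in $t$ for the norm $\|\cdot\|$, at the cost of an extra term $\rho_t(\partial_tf_t)$ in \eqref{eq:rho}.

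Our truncation of $a^\alpha$ is the admissible function $f_R(a)=(a^{-\alpha}+R^{-\alpha})^{-1}$, $R>0$. We set
\[
Z_R(t)=\ip{mf_R(m)}{\mu_t},\qquad H_R(t)=\rho_t(f_R)=Z_R(t)+R^\alpha g_t .
\]
Note that $0<H_R\le R^\alpha M$, and that $H_R(t)$ is continuous and increasing in $R$. As $R\uparrow\infty$, we have $Z_R(t)\uparrow\cE(t)$ and $R^{-\alpha}H_R(t)\downarrow g_t$.

\begin{lem}[Riccati inequalities]\label{lem:riccati}
There are $c_1,C_1>0$, depending only on $\alpha$ and $k_\pm$, such that $c_1Z_R^2\le H_R'\le C_1H_R^2$ almost everywhere. Consequently, $g$ is nondecreasing and right-continuous, and for all $t\ge0$ and $\delta>0$,
\begin{align}
\frac1{H_R(t)}-\frac1{H_R(t+\delta)}&\le C_1\delta;\label{eq:up}\\
H_R(t)&\le R^\alpha g_{t+\delta}+\frac1{c_1\delta}.\label{eq:low}
\end{align}
\end{lem}
\begin{proof}
Both integrands in \eqref{eq:rho} are nonnegative for $f=f_R$, and
\[
f_R(a+b)-f_R(a)=f_R(a)f_R(a+b)\{a^{-\alpha}-(a+b)^{-\alpha}\}.
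\]
If $a\le b$, the last factor lies between $(1-2^{-\alpha})a^{-\alpha}$ and $a^{-\alpha}$, while $f_R(b)\le f_R(a+b)\le2f_R(b)$. By \eqref{eq:K}, the first integrand is then bounded above and below by multiples of $af_R(a)\,bf_R(b)$. The region $a\le b$ carries at least half of the integral of this symmetric function, which gives the lower bound on $H_R'$.

If $a>b$, the last factor is at most $ba^{-1-\alpha}$, and $f_R(a+b)\le2f_R(a)\le2(a/b)^\alpha f_R(b)$. The first integrand is again at most a multiple of $af_R(a)\,bf_R(b)$. Since $a^\alpha(R^\alpha-f_R(a))=R^\alpha f_R(a)$, the second integral is at most $k_+R^\alpha g_tZ_R$. This gives the upper bound on $H_R'$, and hence \eqref{eq:up}.

The function $g$ is the decreasing limit of the continuous nondecreasing functions $R^{-\alpha}H_R$. It is therefore nondecreasing and upper semicontinuous, and so right-continuous. Finally, on $[t,t+\delta]$, the bounded function $w=H_R-R^\alpha g_{t+\delta}$ is at most $Z_R$. If $w(t)>0$, it satisfies $w'\ge c_1w^2$ there, so that $w(t)\le1/(c_1\delta)$. This is \eqref{eq:low}.
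\end{proof}

The second estimate expresses that the gel is autocatalytic. We write $L(t)=\ip{m\ell}{\mu_t}$, which is comparable to $\cE(t)$.

\begin{lem}[Growth of the gel]\label{lem:gel}
For $\tg<s<t$, we have
\begin{equation}\label{eq:gel}
\int_s^tL(u)\,du\le\log\frac{g_t}{g_s};\qquad g_t-g_s=\int_s^t\ip{m\gamma_u}{\mu_u}\,du .
\end{equation}
\end{lem}
\begin{proof}
Integrate \eqref{eq:rho} over $[s,t]$ with $f=R^{-\alpha}f_R$, and let $R\to\infty$. The left side tends to $g_t-g_s$, the first term on the right is nonnegative, and the second increases to $\int_s^t\ip{m\gamma_u}{\mu_u}du$. By Lemma \ref{lem:sandwich}, it follows that $g_t\ge g_s+\int_s^tg_uL(u)du$ for all $t>s$. As $g_s>0$, Gronwall's argument gives the first claim, and in particular $\cE$ is integrable on $[s,t]$.

Now $0\le f(a+b)-f(a)\le\min(1,b/a)$, so the first integrand in \eqref{eq:rho} is at most $2k_+(ab^{1+\alpha}+a^{1+\alpha}b)$. It tends to $0$ pointwise, and the second claim follows by dominated convergence.
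\end{proof}

\section{The Gelation Time and the Critical Point}\label{sec:crit}

We now describe an arbitrary solution near its gelation time. We first locate $\tg$, then exclude a jump of the mass, and finally identify the size of the clusters which are active just after gelation.

\begin{lem}\label{lem:tg}
We have $0<\tg<\infty$, and \eqref{eq:blowup} holds.
\end{lem}
\begin{proof}
Suppose that $g_t=0$ and $\cE(t)<\infty$, as is the case at $t=0$. Then $H_R(t)\le\cE(t)$. For $\delta<1/(C_1\cE(t))$, \eqref{eq:up} bounds $H_R(t+\delta)$ uniformly in $R$, so that $g_{t+\delta}=0$. Hence $\tg\ge t+1/(C_1\cE(t))$, and in particular $\tg>0$. Conversely, if $t+\delta<\tg$, then \eqref{eq:low} gives $\cE(t)\le1/(c_1\delta)$. Since $\cE(0)>0$, this shows that $\tg<\infty$, and both bounds in \eqref{eq:blowup} follow.
\end{proof}

\begin{lem}\label{lem:cont}
We have $g_{\tg}=0$, and $g$ is continuous on $[0,\infty)$.
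\end{lem}
\begin{proof}
Given Lemmas \ref{lem:riccati} and \ref{lem:gel}, only the first claim needs proof. Suppose that $g_{\tg}>0$. We will show that the mass which forms this jump leaves a fixed amount behind at every large scale. Let $\delta>0$ be small, and set $s=\tg-\delta$ and $r=\delta^{-1/\alpha}$.

\paragraph{1. Mass at scale $r$ at time $s$.} Since $H_r(\tg)\ge g_{\tg}/\delta$, \eqref{eq:up} gives
\[
\int a\,\frac{a^\alpha}{a^\alpha+r^\alpha}\,\mu_s(dx)=\delta H_r(s)\ge2w,
\]
where $w>0$ does not depend on $\delta$. The region $a<\epsilon r$ contributes at most $\epsilon^\alpha M$. The region $a>r/\epsilon$ contributes at most $(\epsilon/r)^\alpha\cE(s)\le\epsilon^\alpha/c_1$. We may therefore fix $\epsilon>0$, independently of $\delta$, so that
\begin{equation}\label{eq:front}
\ip{m1[\epsilon r\le m\le r/\epsilon]}{\mu_s}\ge w .
\end{equation}

\paragraph{2. Persistence until $\tg$.} Let $k=2k_+M$, and for $t\in[s,\tg]$ define
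\[
q(t)=\{\delta+\alpha k(\tg-t)\}^{1/\alpha},\qquad\phi_t(a)=ae^{-q(t)a}.
\]
Then $q'=-kq^{1-\alpha}$ and $\phi_t(a+b)-\phi_t(a)\ge-\phi_t(a)\min(1,(qb)^{1-\alpha})$. Using $a^\alpha\le aq^{1-\alpha}+q^{-\alpha}$, we find
\[
\int\Kb(x,y)\min(1,(qb)^{1-\alpha})\mu_t(dy)\le k_+M(a^\alpha+aq^{1-\alpha})\le k(aq^{1-\alpha}+q^{-\alpha}).
\]
We now apply \eqref{eq:rho}, with $\gamma_t=0$ for $t<\tg$. The term $kaq^{1-\alpha}$ is cancelled by $\partial_t\phi_t=kaq^{1-\alpha}\phi_t$, which leaves
\[
\frac d{dt}\rho_t(\phi_t)\ge-kq^{-\alpha}\rho_t(\phi_t)\ge-\frac k\delta\rho_t(\phi_t).
\]
Since $rq(s)$ does not depend on $\delta$, \eqref{eq:front} gives $\rho_{\tg}(\phi_{\tg})\ge e^{-k}\rho_s(\phi_s)\ge cr$. In other words,
\[
\int a\,\frac ar\,e^{-a/r}\,\mu_{\tg}(dx)\ge c>0
\]
for all large $r$. This contradicts dominated convergence.
\end{proof}

The next lemma is the only place where we use a moment of order strictly greater than $1+\alpha$.

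\begin{lem}\label{lem:poly}
There are $c,\epsilon>0$ such that $H_R(\tg)\ge cR^\epsilon$ for all large $R$.
\end{lem}
\begin{proof}
Decreasing $p$ if necessary, write $p=1+\alpha+\eta$ with $0<\eta\le\alpha$. The function $f(a)=(a^{1-p}+R^{1-p})^{-1}$ is admissible and increasing, and $f(a)/a^{p-1}$ is decreasing. Hence $f(a+b)-f(a)$ is at most $Cf(a)b/a$ for $b\le a$, and at most $Cf(b)$ for $b>a$, with $C$ independent of $R$. For $t<\tg$, \eqref{eq:K} and \eqref{eq:rho} give $\frac d{dt}\rho_t(f)\le C\cE(t)\rho_t(f)$. We integrate, use \eqref{eq:blowup} and let $R\to\infty$, to obtain
\[
\ip{m^p}{\mu_t}\le C(\tg-t)^{-\beta}
\]
for some $\beta>0$. Since $a^\alpha-f_R(a)\le a^\alpha(a/R)^\eta$, it follows that
\[
H_R(\tg)\ge H_R(t)\ge\cE(t)-R^{-\eta}\ip{m^p}{\mu_t}\ge\frac1{C_1(\tg-t)}-CR^{-\eta}(\tg-t)^{-\beta}.
\]
We conclude by taking $\tg-t=R^{-\epsilon}$ with $\epsilon=\eta/\beta$.
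\end{proof}

In particular, $R\mapsto H_R(\tg)$ increases continuously from $0$ to $\infty$. For $\tau>0$, we define the \emph{critical scale} $R(\tau)$ by
\[
H_{R(\tau)}(\tg)=\frac1{2C_1\tau}.
\]
It depends only on $\mu_{\tg}$. We also fix $Q=\max(2,4C_1/c_1)$.

\begin{lem}\label{lem:scale}
For every $\tau>0$,
\begin{equation}\label{eq:scale}
H_{R(\tau)}(\tg+\tau)\le\frac1{C_1\tau};\qquad g_{\tg+Q\tau}\ge\frac{R(\tau)^{-\alpha}}{4C_1\tau}.
\end{equation}
Moreover, there are $c,B>0$ such that $g_{\tg+\tau}\ge c\tau^B$ for small $\tau$.
\end{lem}
\begin{proof}
The two bounds are \eqref{eq:up} and \eqref{eq:low} at $t=\tg$, with $\delta=\tau$ and $\delta=Q\tau$ respectively. By Lemma \ref{lem:poly}, $R(\tau)\le C\tau^{-1/\epsilon}$ for small $\tau$, so the last claim holds with $B=\alpha/\epsilon$.
\end{proof}

These lemmas prove items 1 and 2 of Theorem \ref{thm:1} for any solution. Indeed, $\cE(\tg)=\lim_RH_R(\tg)=\infty$ because $g_{\tg}=0$. The function $\cE$ is the supremum of the continuous functions $Z_R$, so it also diverges as $t\downarrow\tg$. Lastly, \eqref{eq:gel} gives $g'\ge gL\ge k_-g(M-g)$ almost everywhere on $(\tg,\infty)$, so that $g_t\to M$.

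\section{Uniqueness for the Limiting Equation}\label{sec:uniq}

The purpose of this section is the following result.

\begin{lem}\label{lem:unique}
Under Assumption \ref{hyp:A}, any two solutions $(\mu_t)$, $(\wt\mu_t)$ of \eqref{eq:Fl} starting at $\mu_0$ coincide.
\end{lem}

We mark quantities belonging to the second solution with a tilde. The total rate at which a cluster $x$ disappears is
\begin{equation}\label{eq:lambda}
\lambda_t(x)=\ip{\Kb(x,\cdot)}{\mu_t}+\gamma_t(x)=\ip{\Lambda(x,\cdot)}{\mu_0}+\ip{\Kb(x,\cdot)-\Lambda(x,\cdot)}{\mu_t}.
\end{equation}
It is continuous in $x$, and $0\le\lambda_t\le Cm$. We measure the difference between the solutions by the Lipschitz, nondecreasing function
\[
\Delta(t)=\int_0^t\sup_{x\in S}\frac{|\lambda_s(x)-\wt\lambda_s(x)|}{m(x)}\,ds .
\]

\subsection{Comparison of Two Solutions}

\begin{lem}\label{lem:compare}
For all $t$, we have the inequalities of measures
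\begin{equation}\label{eq:tilt}
e^{-\Delta(t)m}\wt\mu_t\le\mu_t\le e^{\Delta(t)m}\wt\mu_t;\qquad|\mu_t-\wt\mu_t|\le\min\left(\frac{\Delta(t)m}2,1\right)(\mu_t+\wt\mu_t).
\end{equation}
\end{lem}
\begin{proof}
Let $\Gamma(\mu)(dz)=\frac12\iint K(x,y,dz)\mu(dx)\mu(dy)$. On each $S_R$, \eqref{eq:Fl} is the identity of finite measures $\mu_t=\mu_0+\int_0^t(\Gamma(\mu_s)-\lambda_s\mu_s)ds$, and $\lambda$ is bounded. Introducing an integrating factor, we obtain
\begin{equation}\label{eq:duhamel}
\mu_t=e^{-\int_0^t\lambda_udu}\mu_0+\int_0^te^{-\int_s^t\lambda_udu}\,\Gamma(\mu_s)\,ds .
\end{equation}
We show by induction on $n$ that $\mu_t\le e^{\Delta(t)m}\wt\mu_t$ on $S_n$, for all $t$. The set $S_0$ is empty. Since $m\ge1$, a cluster in $S_{n+1}$ can only be formed from two clusters in $S_n$. By the induction hypothesis and the additivity of $m$, we therefore have $\Gamma(\mu_s)\le e^{\Delta(s)m}\Gamma(\wt\mu_s)$ on $S_{n+1}$. Also
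\[
e^{-\int_s^t\lambda_udu}\le e^{(\Delta(t)-\Delta(s))m}\,e^{-\int_s^t\wt\lambda_udu},
\]
and \eqref{eq:duhamel} completes the induction. The reverse inequality follows by symmetry. For the last claim, if $v,\wt v\ge0$ satisfy $e^{-u}\wt v\le v\le e^u\wt v$, then $|v-\wt v|\le\tanh(u/2)(v+\wt v)$. We apply this to the densities with respect to $\mu_t+\wt\mu_t$.
\end{proof}

This leads to two differential inequalities. The first has an explicit constant, while the second involves only clusters truncated at mass $1/\Delta$.

\begin{lem}\label{lem:diff}
For each $\kappa'>\kappa$, there is $C_{\kappa'}<\infty$ such that, almost everywhere,
\begin{equation}\label{eq:d1}
\Delta'\le\left\{\frac{\kappa'}2(L+\wt L)+C_{\kappa'}\right\}\Delta .
\end{equation}
There is also $C_2<\infty$ such that, almost everywhere on $\{\Delta>0\}$,
\begin{equation}\label{eq:d2}
\Delta'(t)\le C_2\left\{H_{1/\Delta(t)}(t)+\wt H_{1/\Delta(t)}(t)\right\}\Delta(t).
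\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:kappa} for large $m(y)$, and by the upper bounds in Definition \ref{def:system} for bounded $m(y)$, there is a constant $C$ depending on $\kappa'$ such that
\[
|\Kb(x,y)-\Lambda(x,y)|\le m(x)\{\kappa'\ell(y)+C\}\qquad\text{for all }x,y .
\]
The first term on the right of \eqref{eq:lambda} is the same for both solutions. Hence, by \eqref{eq:tilt},
\[
\Delta'\le\ip{\kappa'\ell+C}{|\mu_t-\wt\mu_t|}\le\big\langle(\kappa'\ell+C)\min(\Delta m/2,1),\ \mu_t+\wt\mu_t\big\rangle .
\]
Bounding the minimum by its first entry gives \eqref{eq:d1}. For \eqref{eq:d2}, we take $\kappa'=\kappa+1$, bound $\kappa'\ell+C$ by a multiple of $m^\alpha$, and use
\[
a^\alpha\min(\Delta a,1)\le\Delta a\min(a,1/\Delta)^\alpha\le2\Delta\,af_{1/\Delta}(a).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:unique}}

\paragraph{1. Agreement until gelation.} By Lemma \ref{lem:tg}, $L$ and $\wt L$ are locally bounded on $[0,\min(\tg,\wt t_{\mathrm g}))$. From \eqref{eq:d1}, $\Delta$ vanishes on this interval, and by continuity on its closure. The solutions therefore agree there, by \eqref{eq:tilt}. Since \eqref{eq:blowup} holds for both, they have the same gelation time $\tg$. They also have the same state at $\tg$, and so the same critical scale $R(\tau)$. Set
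\[
G(\tau)=\sqrt{g_{\tg+\tau}\,\wt g_{\tg+\tau}},\qquad\tau>0 .
\]
By Lemma \ref{lem:scale}, there are $c,B>0$ such that $G(\tau)\ge c\tau^B$ for small $\tau$.

\paragraph{2. Growth of the discrepancy.} Let $\kappa'>\kappa$. We integrate \eqref{eq:d1} and apply the first part of \eqref{eq:gel} to each solution. For $0<\tau<T$, this gives
\begin{equation}\label{eq:growth}
\Delta(\tg+T)\le e^{C_{\kappa'}T}\left(\frac{G(T)}{G(\tau)}\right)^{\kappa'}\Delta(\tg+\tau).
\end{equation}

\paragraph{3. Size of the discrepancy just after gelation.} Fix $\tau$, and write $R=R(\tau)$. Let $t\in[\tg,\tg+\tau]$ be a time at which $\Delta(t)\ge1/R$. Since $H$ is increasing in both variables, \eqref{eq:scale} shows that $H_{1/\Delta(t)}(t)$ and $\wt H_{1/\Delta(t)}(t)$ are at most $1/(C_1\tau)$. Hence, by \eqref{eq:d2}, the logarithmic derivative of $\max(\Delta,1/R)$ is at most $2C_2/(C_1\tau)$ almost everywhere on this interval. As $\Delta(\tg)=0$, we obtain $\Delta(\tg+\tau)\le e^{2C_2/C_1}/R$.

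The second bound in \eqref{eq:scale} holds for both solutions, so $R^{-\alpha}\le4C_1\tau G(Q\tau)$. Therefore
\begin{equation}\label{eq:start}
\Delta(\tg+\tau)\le C\,\{\tau\,G(Q\tau)\}^{1/\alpha},
\end{equation}
with $C$ independent of $\tau$.

\paragraph{4. Conclusion.} There is a sequence $\tau_n\downarrow0$ along which
\begin{equation}\label{eq:double}
G(Q\tau_n)\le Q^{B+1}G(\tau_n).
\end{equation}
Otherwise, for some $\tau_0>0$, we would have $G(Q^{-j}\tau_0)\le Q^{-j(B+1)}G(\tau_0)$ for all $j$, contrary to $G(\tau)\ge c\tau^B$. Now choose
\[
\kappa'=\frac1\alpha+\frac1{2\alpha B},
\]
which exceeds $\kappa$ by (A1.). For fixed $T$, \eqref{eq:growth}, \eqref{eq:start} and \eqref{eq:double} give
\[
\Delta(\tg+T)\le C_T\,\tau_n^{1/\alpha}\,G(\tau_n)^{1/\alpha-\kappa'}\le C_T'\,\tau_n^{1/\alpha}\,\tau_n^{-1/(2\alpha)}\longrightarrow0 .
\]
Thus $\Delta$ vanishes identically, and $\mu_t=\wt\mu_t$ for all $t$ by \eqref{eq:tilt}.\qed

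\section{Hydrodynamic Limit of the Stochastic Coagulant}\label{sec:hydro}

With uniqueness in hand, existence and convergence follow from a familiar compactness argument, which we include for completeness. From now on, Assumptions \ref{hyp:A} and \ref{hyp:B} are in force. Changing the initial data on events of vanishing probability, we may assume that $\ip{m}{\mu^N_0}\le M+1$.

\begin{lem}\label{lem:hydro}
Equation \eqref{eq:Fl} has a solution $(\mu_t)$ starting at $\mu_0$, which is vaguely continuous. For all $f\in C_c(S)$ and $T<\infty$, we have $\sup_{t\le T}|\ip{f}{\mu^N_t-\mu_t}|\to0$ in probability.
\end{lem}
\begin{proof}
The set $\mathcal M=\{\mu:\ip{m}{\mu}\le M+1\}$ is compact and metrisable in the vague topology. For $f\in C_c(S)$, define
\[
\Phi_f(\mu)=\iint\Big\{\tfrac12Kf(x,y)-f(x)\big(\Kb(x,y)-\Lambda(x,y)\big)\Big\}\mu(dx)\mu(dy).
\]
The integrand is continuous, vanishes for $x$ outside a compact set, and is $o(m(y))$ uniformly in $x$ by Definition \ref{def:system} iii). Hence $\Phi_f$ is continuous on $\mathcal M$. The particle system conserves $\ip{\Lambda(x,\cdot)}{\mu^N_t}$, so
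\[
\ip{f}{\mu^N_t}=\ip{f}{\mu^N_0}+\int_0^t\left\{\Phi_f(\mu^N_s)-\int f(x)\ip{\Lambda(x,\cdot)}{\mu^N_0}\,\mu^N_s(dx)\right\}ds+O(t/N)+\mathcal N^N_t .
\]
Here the term $O(t/N)$ corrects for the diagonal, and $\mathcal N^N$ is a martingale. Its jumps are $O(1/N)$ and occur at rate $O(N)$, so $\EE\sup_{t\le T}|\mathcal N^N_t|^2=O(T/N)$. The drift is bounded. Applying this to a countable dense family of $f$, we see that $(\mu^N)$ is tight in the Skorokhod space of $\mathcal M$-valued paths, and that its limit points are continuous.

By Assumption \ref{hyp:B}, $m$ is asymptotically uniformly integrable with respect to $\mu^N_0$. Therefore $\ip{\Lambda(x,\cdot)}{\mu^N_0}\to\ip{\Lambda(x,\cdot)}{\mu_0}$ in probability, locally uniformly in $x$. It follows that any limit point almost surely satisfies \eqref{eq:Fl} for $f\in C_c(S)$, and hence for bounded measurable $f$ of compact support. It has $\gamma_t\ge0$, because $\mu\mapsto\ip{\Lambda(x,\cdot)}{\mu}$ is lower semicontinuous.

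Assumption \ref{hyp:B} can always be met, by taking $N\mu^N_0$ to be a Poisson random measure of intensity $N\mu_0$. A solution therefore exists. By Lemma \ref{lem:unique}, all limit points equal this solution, which gives the convergence.
\end{proof}

\section{Convergence of the Largest Cluster}\label{sec:giant}

To prove \eqref{eq:LLN}, we must show that the mass which escapes to infinity collects in one cluster. We write $m^N_1(t)=m(x_1^N(t))$, and $\mathcal F_t$ for the history up to time $t$.

\begin{lem}\label{lem:merge}
Let $W$ be the total mass of the clusters which have mass at least $R$ at time $t$. Then, for $\delta>0$,
\[
\EE\left[(W-m_1^N(t+\delta))_+\,\middle|\,\mathcal F_t\right]\le\frac{2N}{\alpha k_-\delta R^\alpha}.
\]
\end{lem}
\begin{proof}
Mark the mass counted by $W$. At later times, let $w_1\ge w_2\ge\cdots$ be the nonzero amounts of marked mass in the clusters, and let $F=\sum_iw_i^{1-\alpha}$. At time $t$, we have $F\le WR^{-\alpha}$. If $w_i\ge w_j$, the corresponding clusters merge at rate at least $k_-w_iw_j^\alpha/N$, and this decreases $F$ by at least $\alpha w_j^{1-\alpha}$. The drift of $F$ is therefore at most
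\[
-\frac{\alpha k_-}N\sum_{i<j}w_iw_j\le-\frac{\alpha k_-}{2N}\,W(W-w_1).
\]
We integrate over $[t,t+\delta]$, and use that $F\ge0$ and that $w_1$ is nondecreasing and at most $m^N_1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:LLN}]
Let $\chi_R=\min(1,(2-m/R)_+)\in C_c(S)$, and fix $\epsilon>0$.

\paragraph{1. Lower bound on the largest cluster.} Given $t>0$, use the continuity of $g$ to choose $\delta\in(0,t)$ with $g_{t-\delta}\ge g_t-\epsilon/3$. Let $W$ be as in Lemma \ref{lem:merge}, at time $t-\delta$. Then
\[
W/N\ge\ip{m}{\mu^N_0}-\ip{m\chi_R}{\mu^N_{t-\delta}},
\]
and by Lemma \ref{lem:hydro} the right side converges in probability to a limit which is at least $g_{t-\delta}$. Since $R$ is arbitrary, Lemma \ref{lem:merge} shows that $\PP(m_1^N(t)/N\ge g_t-\epsilon)\to1$. Both $m_1^N$ and $g$ are nondecreasing, and $g$ is continuous and bounded. Considering finitely many times, we deduce that for every $\epsilon>0$,
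\begin{equation}\label{eq:giant}
\PP\left(m^N_1(t)/N\ge g_t-\epsilon\ \text{ for all }t\ge0\right)\to1 .
\end{equation}

\paragraph{2. Control of the tails.} Assume that $|f|\le m$, and choose $T$ with $M-g_T\le\epsilon$. On the event in \eqref{eq:giant}, for all $t\ge T$,
\[
\ip{m}{\nu^N_t}+\ip{m}{\mu_t}\le3\epsilon+\ip{m}{\mu^N_0-\mu_0}.
\]
Next, the function $e_R(t)=\ip{m(1-\chi_R)}{\mu_t}=M-g_t-\ip{m\chi_R}{\mu_t}$ is continuous, and decreases to $0$ as $R\to\infty$. By Dini's theorem, we can fix $R$ so that $e_R\le\epsilon$ on $[0,T]$. On the event in \eqref{eq:giant},
\[
\ip{m(1-\chi_R)}{\nu^N_t}\le\ip{m}{\mu^N_0}-g_t+\epsilon-\ip{m\chi_R}{\mu^N_t}+2R/N .
\]
By Lemma \ref{lem:hydro}, the right side converges in probability to $e_R(t)+\epsilon\le2\epsilon$, uniformly on $[0,T]$. By the same lemma, $\ip{f\chi_R}{\nu^N_t-\mu_t}\to0$ uniformly on $[0,T]$. Thus the supremum in \eqref{eq:LLN} is at most $4\epsilon$ with probability tending to $1$.
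\end{proof}

If $f$ is also additive, then $N^{-1}f(x^N_1(t))=\ip{f}{\mu^N_0}-\ip{f}{\nu^N_t}$, and $\ip{f}{\mu_0^N}\to\ip{f}{\mu_0}$ by Assumption \ref{hyp:B}. This gives the statements of Theorem \ref{thm:2} about the largest cluster.

\section{The Supercritical Phase}\label{sec:super}

It remains to show that the clusters outside the gel are small. As in Section \ref{sec:uniq}, the relevant rate is controlled by the growth of the gel.

Fix $s>\tg$, and let $\eta=g_s/2$. We condition on $\mathcal F_s$ and on the event $m^N_1(s)\ge\eta N$, whose probability tends to $1$. For $t\ge s$, call the cluster containing $x^N_1(s)$ the \emph{giant}, and let $a_i$ be the masses of the others. For $\sigma>0$, set
\[
\psi_t(a)=e^{\sigma(t-s)a^\alpha},\qquad U_t=\frac1N\sum_ia_i(\psi_t(a_i)-1).
\]

\begin{lem}\label{lem:exp}
Let $u_0=k_-\eta/(2k_+)$. For every $\epsilon>0$ there is $\sigma>0$, independent of $N$, such that $\sup_{t\ge s}U_t\le u_0$ with conditional probability at least $1-\epsilon$.
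\end{lem}
\begin{proof}
Write $E_t=N^{-1}\sum_ia_i^{1+\alpha}$ and $V_t=N^{-1}\sum_ia_i^{1+\alpha}\psi_t(a_i)$, so that $V_t\ge E_t$. The giant absorbs a cluster of mass $a$ at rate at least $k_-\eta a^\alpha$. Its mass therefore has drift at least $k_-\eta NE_t$, and so
\begin{equation}\label{eq:EN}
\EE\int_s^\infty E_t\,dt\le\frac{M+1}{k_-\eta}.
\end{equation}
We claim that, for $\psi=\psi_t$ and all $x,y$,
\begin{equation}\label{eq:psi}
a\Kb(x,y)\{\psi(a+b)-\psi(a)\}\le2k_+\,a^{1+\alpha}\psi(a)\;b\,(\psi(b)-1).
\end{equation}
For $b>a$, this follows from \eqref{eq:K} and $\psi(a+b)\le\psi(a)\psi(b)$. For $b\le a$, we have $(a+b)^\alpha-a^\alpha\le(b/a)^{1-\alpha}b^\alpha$. By convexity of the exponential,
\[
\psi(a+b)-\psi(a)\le\psi(a)(b/a)^{1-\alpha}(\psi(b)-1),
\]
and \eqref{eq:psi} again follows from \eqref{eq:K}.

There are three contributions to the drift of $U$. The time dependence of $\psi_t$ contributes $\sigma V_t$. Mergers which do not involve the giant contribute at most $2k_+V_tU_t$, by \eqref{eq:psi}. Absorption by the giant contributes at most $-k_-\eta(V_t-E_t)$.

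Take $\sigma<k_-\eta$, set $Y_t=\sigma+2k_+U_t$, and let $\zeta$ be the first time at which $Y_t\ge k_-\eta$. Before $\zeta$, the drift of $U$ is at most $Y_tV_t-k_-\eta(V_t-E_t)\le Y_tE_t$. Hence
\[
Y_t\exp\left(-2k_+\int_s^tE_u\,du\right),
\]
stopped at $\zeta$, is a nonnegative supermartingale started from $\sigma$. Together with \eqref{eq:EN}, this gives, for any $J>0$,
\[
\PP(\zeta<\infty)\le\frac{M+1}{k_-\eta J}+\frac{\sigma e^{2k_+J}}{k_-\eta}.
\]
We choose $J$ large and then $\sigma$ small. On $\{\zeta=\infty\}$, we have $U_t\le u_0$ for all $t\ge s$.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{thm:1} and \ref{thm:2}]
On the event of Lemma \ref{lem:exp}, every cluster other than the giant satisfies $\psi_t(a_i)\le1+u_0N$. Hence
\[
m(x^N_2(t))^\alpha\le\frac{\log(1+u_0N)}{\sigma(t-s)}\qquad\text{for all }t>s .
\]
As $s>\tg$ and $\epsilon>0$ were arbitrary, this completes the proof of Theorem \ref{thm:2}.

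Now take $\epsilon=\frac12$, fix $t\ge s$, and let $f\in C_c(S)$ satisfy $0\le f\le m(\psi_t(m)-1)$. For large $N$, the giant lies outside the support of $f$, so $\ip{f}{\mu^N_t}\le u_0$ with probability at least $\frac13$. Lemma \ref{lem:hydro} then gives $\ip{f}{\mu_t}\le u_0$. Taking the supremum over $f$ proves item 3 of Theorem \ref{thm:1}.

In particular, all moments of $\mu_t$ are locally bounded on $(\tg,\infty)$. Since $\mu_t$ is vaguely continuous, it follows that $\gamma_t(x)$ is jointly continuous there, and that $\ip{m\gamma_t}{\mu_t}$ is continuous. Item 4 now follows from \eqref{eq:gel}. Existence and uniqueness are Lemmas \ref{lem:hydro} and \ref{lem:unique}, and items 1 and 2 were proved in Section \ref{sec:crit}.
\end{proof}

\appendix
\section{Verification of the Examples}\label{app}

For $\alpha=1$, the kernels listed in (E1.) and (E2.) are multiples of $xy$, and $\kappa=0$. In those two examples we may therefore assume that $\alpha<1$.

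\paragraph{(E1.) and (E3.).} Suppose that $x^\alpha y\le\Kb\le x^\alpha y+xy^\alpha$. By symmetry, $\Kb\ge\frac12(x^\alpha y+xy^\alpha)$, and with $\Lambda(x,y)=x^\alpha y$ we have $\kappa\le1$. All three listed kernels satisfy these bounds; for the second, we use $(x+y)^{1-\alpha}\le x^{1-\alpha}+y^{1-\alpha}$. In (E3.), the choice $\Lambda(x,y)=u(x)m(y)$ gives $\ell=u$ and $\kappa=1$.

\paragraph{(E2.).} Let $\beta=1+\alpha$ and $\ell(x)=2x^\alpha/\beta$. It is enough to show that
\[
0\le\Kb(x,y)-\ell(x)y\le x\ell(y)/\alpha .
\]
By homogeneity, we may take $(x,y)=(r,1)$ with $r>0$. Setting $d(r)=(1+r)^\beta-1-r^\beta$, the two inequalities become
\[
d(r)\le\beta r\le d(r)\,(1+r^{1-\alpha}/\alpha).
\]
The first holds because $d(0)=0$ and $d'(r)=\beta\{(1+r)^\alpha-r^\alpha\}\le\beta$. For the second, suppose first that $r\le1$. Then $d(r)\ge\beta r-r^\beta$, and since $\alpha\ge\frac12$,
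\[
(\beta r-r^\beta)\Big(1+\frac{r^{1-\alpha}}\alpha\Big)-\beta r=\frac\beta\alpha r^{2-\alpha}-r^{1+\alpha}-\frac{r^2}\alpha\ge r^{2-\alpha}\Big(\frac\beta\alpha-1-\frac1\alpha\Big)=0 .
\]
If $r\ge1$, then $d(r)\ge\beta r^\alpha-1$. Using $1\le r^{1-\alpha}\le r^\alpha\le r$,
\[
(\beta r^\alpha-1)\Big(1+\frac{r^{1-\alpha}}\alpha\Big)-\beta r=\beta r^\alpha-1+\frac{1-\alpha^2}\alpha\,r-\frac{r^{1-\alpha}}\alpha\ge r^\alpha\Big(\alpha+\frac{1-\alpha^2}\alpha-\frac1\alpha\Big)=0 .
\]

\paragraph{(E4.).} Let $u(x)$ be the limit of $k(x,y)$ as $m(y)\to\infty$, and set $\Lambda(x,y)=u(x)\,\pi(x)\cdot A\pi(y)$. Then Definition \ref{def:system} holds with $\alpha=1$, and $\kappa=0$.

\begin{thebibliography}{99}
\bibitem{A98} D. Aldous. Emergence of the giant component in special Marcus--Lushnikov processes. \emph{Random Structures Algorithms} 12 (1998), 179--196.
\bibitem{A99} D. Aldous. Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists. \emph{Bernoulli} 5 (1999), 3--48.
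\bibitem{AIM} L. Andreis, T. Iyer and E. Magnanini. Convergence of cluster coagulation dynamics. arXiv:2406.12401.
\bibitem{EMP} M. Escobedo, S. Mischler and B. Perthame. Gelation in coagulation and fragmentation models. \emph{Comm. Math. Phys.} 231 (2002), 157--188.
\bibitem{FG} N. Fournier and J.-S. Giet. Convergence of the Marcus--Lushnikov process. \emph{Methodol. Comput. Appl. Probab.} 6 (2004), 219--231.
\bibitem{FL06} N. Fournier and Ph. Lauren\c{c}ot. Well-posedness of Smoluchowski's coagulation equation for a class of homogeneous kernels. \emph{J. Funct. Anal.} 233 (2006), 351--379.
\bibitem{FL09} N. Fournier and Ph. Lauren\c{c}ot. Marcus--Lushnikov processes, Smoluchowski's and Flory's models. \emph{Stochastic Process. Appl.} 119 (2009), 167--189.
\bibitem{HP} D. Heydecker and R. I. A. Patterson. Bilinear coagulation equations. arXiv preprint, 2019.
\bibitem{J98} I. Jeon. Existence of gelling solutions for coagulation-fragmentation equations. \emph{Comm. Math. Phys.} 194 (1998), 541--567.
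\bibitem{Na} M. Nagumo. Eine hinreichende Bedingung f\"ur die Unit\"at der L\"osung von Differentialgleichungen erster Ordnung. \emph{Japan. J. Math.} 3 (1926), 107--112.
\bibitem{NZ} R. Normand and L. Zambotti. Uniqueness of post-gelation solutions of a class of coagulation equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 189--215.
\bibitem{N99} J. R. Norris. Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent. \emph{Ann. Appl. Probab.} 9 (1999), 78--109.
\bibitem{N00} J. R. Norris. Cluster coagulation. \emph{Comm. Math. Phys.} 209 (2000), 407--435.
\end{thebibliography}

\end{document}
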